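# Metaplectic ice on a triangle, and duality for all binary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** A row of Gamma ice branches a metaplectic Whittaker function from $GL_r$ to $GL_1\times GL_{r-1}$, and a row of Delta ice branches it to $GL_{r-1}\times GL_1$. We construct a triangular lattice model with local weights that branches to any $GL_a\times GL_b$ and has these rows as its extreme cases. Its partition functions are the structure constants of an associative algebra. Gamma–Delta duality therefore extends to an equality among lattice models indexed by all planar binary trees. We also extend the duality to ice carrying colours and supercolours simultaneously.

## 1. Introduction

### Known results

The main theorem of Brubaker, Buciumas, Bump and Gray [1] says that Gamma ice with row parameters $z_1,\dots,z_r$ and Delta ice with row parameters $z_r,\dots,z_1$ have the same partition function. This function is a spherical Whittaker function on an $n$-fold cover of $GL_r$. The identity was first proved by Brubaker, Bump and Friedberg [2]. Both proofs reduce it to "Statement B", the commutation of a Gamma row with a Delta row.

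The strongest version I know is due to Gustafsson and Westerlund [3]. They prove the duality for the whole Drinfeld-twisted $U_q(\widehat{\mathfrak{gl}}(n|1))$ family of [4], which contains metaplectic ice and non-metaplectic Iwahori ice. They allow prescribed boundary colours and any mixture of the two kinds of rows.

All these models split off one $GL_1$ at a time. A general way of splitting $GL_r$ down to its torus is a planar binary tree with $r$ leaves. The known models correspond to the $2^{r-2}$ trees in which every internal node has a leaf as a child.

General splittings were studied for Eisenstein series by Brubaker and Friedberg [5]. They obtain exponential sums that simplify generically, but whose degenerate cases are delicate already for $GL_2\times GL_2\subset GL_4$. I know of no earlier lattice model for such a splitting of metaplectic ice.

### New results

1. We give a lattice model for every splitting $GL_a\times GL_b\subset GL_{a+b}$ and prove an associativity law for blocks of arbitrary sizes $(a,b,c)$. Statement B is the case $a=c=1$.
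2. We deduce the duality for all $\frac1r\binom{2r-2}{r-1}$ trees, with arbitrary twist and prescribed boundary charges (Theorem 1).
3. We obtain an explicit Levi branching rule (Corollary 2). For $n=1$ it is a one-parameter deformation of the Littlewood–Richardson rule.
4. We prove the duality for rows with $M$ colours and $n$ supercolours, of the kind introduced in [6] (Theorem 5). The family in [3] has only one nontrivial palette.

### Sources of the method

The weights along a diagonal of our triangle are a form of the $q$-oscillator $L$-operator of Bazhanov and Sergeev [7]. The product of shifted $R$-matrices in Section 4 is modelled on the twists of Etingof, Schedler and Schiffmann [8], for the Belavin–Drinfeld triple "shift by $n$". Computing structure constants on a triangle is the idea behind puzzles [9, 10].

The proofs do not use the known dualities. They use only standard braid identities and the usual action of the Hecke algebra on tensor space.

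## 2. The models and the main theorem

Fix $n\ge1$ and $N\ge0$, and put $I=\{0,\dots,N\}$. All congruences are modulo $n$. Fix $v\in\mathbb C$ and a function $\gamma:\mathbb Z^2\to\mathbb C$ that is $n$-periodic in each variable and satisfies
$$
\gamma(x,y)=-v\quad(x\equiv y),\qquad \gamma(x,y)\gamma(y,x)=v\quad(x\not\equiv y).\tag{1}
$$
The setting of [1] is $\gamma(x,y)=g(y-x)$, where $g$ is the Gauss sum. General $\gamma$ gives the family of [3, 4], up to normalization.

The letters $\lambda,\mu,\nu,\kappa,\xi$ denote subsets of $I$. We write $\#\lambda$ for the cardinality of $\lambda$ and $|\lambda|$ for the sum of its elements. Our $\lambda$ is the set of parts of what [1] calls $\lambda+\rho$.

### Rows

Write $\mu\prec\lambda$ if the elements $l_i$ of $\lambda\setminus\mu$ and the elements $m_i$ of $\mu\setminus\lambda$ alternate as
$$
l_0<m_1<l_1<\dots<m_k<l_k.\tag{2}
$$
Put $m_0=-\infty$, $m_{k+1}=+\infty$, and
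$$
L_i=\mu\cap(m_i,l_i),\qquad U_i=\mu\cap(l_i,m_{i+1})\qquad(0\le i\le k).
$$
For $\mu\prec\lambda$ define
$$
\begin{aligned}
\Gamma^\lambda_\mu&=(1-v)^k\prod_{i=0}^k\prod_{u\in U_i}\gamma(l_i,u)&&\text{if } m_i\equiv l_{i-1}\text{ for }1\le i\le k,\\
\Delta^\lambda_\mu&=(1-v)^k\prod_{i=0}^k\prod_{u\in L_i}\gamma(u,l_i)&&\text{if } m_i\equiv l_{i}\text{ for }1\le i\le k.
\end{aligned}\tag{3}
$$
In all other cases set these numbers equal to $0$. A Gamma row with parameter $z$, top $\lambda$ and bottom $\mu$ has weight $z^{|\lambda|-|\mu|}\Gamma^\lambda_\mu$. A Delta row has weight $z^{|\lambda|-|\mu|}\Delta^\lambda_\mu$. The exponent lies in $[l_0,l_k]\subset I$.

These are the row weights of [1, Figure 2]. The vertices in the columns $l_i$, $m_i$, $L_i$ and $U_i$ have types $c_2$, $c_1$, $a_2$ and $b_1$ respectively. The congruences in (3) say that the charge vanishes at each $c_1$ vertex.

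The partition function of Gamma ice is given by $Z_\emptyset=1$ and
$$
Z_\lambda(z_1,\dots,z_r)=\sum_\mu z_1^{|\lambda|-|\mu|}\,\Gamma^\lambda_\mu\, Z_\mu(z_2,\dots,z_r),\qquad r=\#\lambda .
$$

### The triangle

Take one vertex $(x,y)$ for each pair $0\le x<y\le N$. There are three families of directed lines.

- For $x\in I$, the line $A_x$ passes through $(x,N),(x,N-1),\dots,(x,x+1)$.
- For $y\in I$, the line $B_y$ passes through $(0,y),(1,y),\dots,(y-1,y)$.
- For $1\le d\le N$, the *diagonal* $d$ passes through $(0,d),(1,d+1),\dots,(N-d,N)$.

Each line has an edge before its first vertex and an edge after its last. The lines $A_N$ and $B_0$ consist of a single edge.

A state labels the edges of the $A$- and $B$-lines by $0$ or $1$, and the diagonal edges by integer *heights* $h\ge0$. The allowed configurations at $(x,y)$ are as follows.

| labels on $(A_x,B_y)$, in $\to$ out | height, in $\to$ out | weight |
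|---|---|---|
| $00\to00$, $\ 10\to10$, $\ 01\to01$ | $h\to h$ | $1$ |
| $11\to11$ | $h\to h$ | $v^h\gamma(x,y)$ |
| *rise* $01\to10$, only if $x\equiv y$ | $h\to h+1$ | $1$ |
| *fall* $10\to01$, only if $x\equiv y$ | $h\to h-1$ | $1-v^h$ |

Let $K^\lambda_{\mu\nu}$ be the partition function with the following boundary conditions.

- The first edge of $A_x$ has label $1$ exactly when $x\in\mu$.
- The first edge of $B_y$ has label $1$ exactly when $y\in\nu$.
- The labels on the last edges of $A_x$ and $B_x$ sum to $1$ if $x\in\lambda$, and to $0$ otherwise.
- Every diagonal starts and ends at height $0$.

Now let $\mathsf t$ be a planar binary tree with $r$ leaves. Place a triangle at each internal node, and use the outputs of its left and right children as its inputs $\mu$ and $\nu$. The $i$-th leaf outputs any singleton $\{p\}\subset I$, with weight $z_i^p$. Let $Z^{\mathsf t}_\lambda(z_1,\dots,z_r)$ be the partition function of this system with output $\lambda$ at the root.

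**Theorem 1.** *Assume (1).*

*(a) If $p=|\lambda|-|\mu|$, then $K^\lambda_{\{p\},\mu}=\Gamma^\lambda_\mu$ and $K^\lambda_{\mu,\{p\}}=\Delta^\lambda_\mu$. For all other $p$, both coefficients $K$ vanish.*

*(b) For all $\lambda,\mu,\nu,\xi\subset I$,*
$$
\sum_\kappa K^\kappa_{\mu\nu}K^\lambda_{\kappa\xi}=\sum_\kappa K^\lambda_{\mu\kappa}K^\kappa_{\nu\xi}.
$$

*(c) For every planar binary tree $\mathsf t$ with $r=\#\lambda$ leaves,*
$$
Z^{\mathsf t}_\lambda(z_1,\dots,z_r)=Z_\lambda(z_1,\dots,z_r).
$$

By (a), the tree $1(2(\cdots r))$ gives Gamma ice, and the tree $((12)\cdots)r$ gives Delta ice with reversed parameters. The main theorem of [1] is the equality for these two trees.

In a row of either kind, the free boundary charge is determined by the exponent of $z$ modulo $n$, and conversely. So prescribing boundary charges means prescribing the residue of $p$ at each leaf. This refinement of (c) follows by comparing monomials.

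**Corollary 2.** *If $\#\lambda=a+b$, then*
$$
Z_\lambda(x_1,\dots,x_a,y_1,\dots,y_b)=\sum_{\#\mu=a,\ \#\nu=b}K^\lambda_{\mu\nu}\,Z_\mu(x)\,Z_\nu(y),
$$
*and this identity determines the numbers $K^\lambda_{\mu\nu}$ uniquely.*

For $n=1$, Tokuyama's formula [11] reads $Z_{\alpha+\rho}=\prod_{i<j}(z_i-vz_j)\,s_\alpha(z)$ for a partition $\alpha$. Corollary 2 then becomes
$$
\prod_{i\le a,\ j\le b}(x_i-vy_j)\;s_\alpha(x,y)=\sum_{\beta,\beta'}K^{\alpha+\rho}_{\beta+\rho,\ \beta'+\rho}\;s_\beta(x)\,s_{\beta'}(y).
$$
Here $\beta,\beta'$ are independent partitions and each $\rho$ has the appropriate length. At $v=0$ every state has weight $0$ or $1$, and this is a Littlewood–Richardson rule.

**Example.** Let $n=1$, $\lambda=\{0,2,4,6\}$, $\mu=\{3,5\}$ and $\nu=\{1,3\}$. There are two states, of weights $(1-v)^3$ and $(1-v)(1-v^2)$. Their sum is $2(1-v)^2$. At $v=0$ this is the Littlewood–Richardson coefficient $c^{321}_{21,21}=2$.

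## 3. A diagonal is an $R$-matrix

The identities of Theorem 1 are polynomial in $v$ and the values of $\gamma$. Solutions of (1) with $v\ne0$ are dense among all solutions. We therefore assume $v\neq0$ from now on.

Let $\Lambda=\mathbb C[e_x:x\in\mathbb Z]/(e_x^2)$ be the commutative algebra with basis $e_S=\prod_{x\in S}e_x$, for finite $S\subset\mathbb Z$. Write $\pi$ for its multiplication and $\Lambda^a$ for its part of degree $a$.

Call $(S',T')$ a *rearrangement* of $(S,T)$ if $S'\uplus T'=S\uplus T$ as multisets and $\#S'=\#S$. For a rearrangement put
$$
h(x)=\#\{s\in S':s<x\}-\#\{s\in S:s<x\},\qquad
w_x(j)=\begin{cases}-v^{j+1},&x\in T,\\ 1-v^j,&x\notin T.\end{cases}
$$
The function $h$ goes up by one at the elements of $S'\setminus S$ and down by one at those of $S\setminus S'$. Also $S\cap T'$ is the disjoint union of $S\cap T$ and $S\setminus S'$.

Summing over rearrangements, define
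$$
D(e_S\otimes e_T)=\sum_{(S',T')}\ \prod_{x\in S\cap T'}w_x(h(x))\ \ e_{S'}\otimes e_{T'}.\tag{4}
$$
If $h$ takes a negative value, the term contains the factor $1-v^0=0$. Thus (4) multiplies the weights in our table along a diagonal on which $x\equiv y$.

Let $R$ be defined by (4) with the extra factor $v^{\operatorname{inv}(S',T')}$, where
$$\operatorname{inv}(S',T')=\#\{(s,t)\in S'\times T':s>t\}.$$
Superscripts on operators indicate tensor factors.

**Lemma 3.** *The operator $R$ satisfies*
$$
\begin{gathered}
R(\pi\otimes1)=(\pi\otimes1)R^{13}R^{23},\qquad R(1\otimes\pi)=(1\otimes\pi)R^{13}R^{12},\\
R^{12}R^{13}R^{23}=R^{23}R^{13}R^{12}.
\end{gathered}\tag{5}
$$

*Proof.* The entries of $R$ are polynomials in $v$, so we may assume $v\ne-1$. We construct an operator $\widetilde R$ satisfying (5) and then show that $\widetilde R=R$.

**Step 1: construction.** On $V\otimes V$, where $V=\Lambda^1$, set
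$$
\sigma(e_p\otimes e_q)=\begin{cases}e_q\otimes e_p,&p<q,\\ -v\,e_p\otimes e_p,&p=q,\\ v\,e_q\otimes e_p+(1-v)\,e_p\otimes e_q,&p>q.\end{cases}
$$
The operators $\sigma_i$ on $V^{\otimes k}$ satisfy the braid relations. Indeed, after multiplying each basis tensor by $(-1)^{\text{number of inversions}}$, the operators $-\sigma_i$ give the usual action of the Hecke algebra on tensor space [12].

The image of $\sigma-1$ is spanned by the vectors $e_p\otimes e_q-e_q\otimes e_p$ and $e_p\otimes e_p$. Hence $\Lambda^k=V^{\otimes k}/\sum_i\operatorname{im}(\sigma_i-1)$.

Let $\sigma_{a,b}$ be the positive braid carrying the first $a$ strands across the last $b$. It satisfies
$$\sigma_{a,b}\sigma_i=\sigma_{b+i}\sigma_{a,b}\quad(i<a),\qquad \sigma_{a,b}\sigma_{a+j}=\sigma_j\sigma_{a,b}\quad(j<b).$$
So it descends to a map $\Lambda^a\otimes\Lambda^b\to\Lambda^b\otimes\Lambda^a$. Let $\widetilde R$ be this map followed by the flip of the two factors. Then (5) for $\widetilde R$ follows from
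$$
\sigma_{a+a',b}=(\sigma_{a,b}\otimes1)(1\otimes\sigma_{a',b}),\qquad \sigma_{a,b+b'}=(1\otimes\sigma_{a,b'})(\sigma_{a,b}\otimes1),
$$
and the braid relation for three bundles of strands.

**Step 2: one particle in the second factor.** Write $S(p)=\#\{s\in S:s>p\}$. We claim that
$$
\widetilde R(e_S\otimes e_q)=
\begin{cases}
-v^{1+S(q)}\,e_S\otimes e_q,&q\in S,\\[2pt]
v^{S(q)}e_S\otimes e_q+(1-v)\displaystyle\sum_{p\in S,\ p>q}v^{S(p)}\,e_{(S\cup q)\setminus p}\otimes e_p,&q\notin S.
\end{cases}\tag{6}
$$
Induct on $\#S$. Write $e_S=e_se_{S_0}$ with $s=\max S$ and use the first identity in (5). The cases $s\le q$ are immediate.

Suppose $s>q$. In every term of $\widetilde R(e_{S_0}\otimes e_q)$, the second factor has index less than $s$. So each term is multiplied by $v\,e_s$, and there is one new term $(1-v)C\,e_{S_0}e_q\otimes e_s$, where $C$ is the sum of the coefficients of $\widetilde R(e_{S_0}\otimes e_q)$. If $q\in S_0$, the new term is zero. Otherwise, with $j=S_0(q)$,
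$$C=v^j+(1-v)(1+\dots+v^{j-1})=1.$$
This proves (6).

**Step 3: induction on $\#T$.** The case $T=\emptyset$ is trivial. Let $q=\min T$ and $T_0=T\setminus q$, so that
$$
\widetilde R(e_S\otimes e_T)=(1\otimes\pi)\widetilde R^{13}\widetilde R^{12}(e_S\otimes e_q\otimes e_{T_0}).
$$
We compare the coefficients of $e_{S'}\otimes e_{T'}$ for $\widetilde R$ and for $R$.

Both vanish unless $(S',T')$ is a rearrangement with $T'\subset[q,\infty)$. For $\widetilde R$ this follows from (6). For $R$, if $x=\min T'<q$, then $x\in S\setminus T$ and $h(x)=0$, so $w_x(h(x))=0$. Assume these conditions, so that $h(q)=0$, and put $P=S\cap T'$.

*Case $q\in T'$.* Then $h(q+1)=0$, so $S(q)=S'(q)$. Only the term $e_S\otimes e_q$ of (6) contributes. Its coefficient is $v^{S'(q)}$, multiplied by $w_q(0)=-v$ if $q\in P$. By induction, $\widetilde R^{13}$ contributes
$$v^{\operatorname{inv}(S',T'\setminus q)}\prod_{x\in P\setminus q}w_x(h(x)).$$
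The product is the coefficient for $R$.

*Case $q\notin T'$.* Then $q\in S'\setminus S$, and the contributing terms of (6) are those with $p\in P$. The rearrangement from $((S\cup q)\setminus p,\,T_0)$ to $(S',T'\setminus p)$ has height $h(x)-1$ for $q<x<p$, and height $h(x)$ for $x>p$. Moreover
$$\operatorname{inv}(S',T'\setminus p)=\operatorname{inv}(S',T')-S'(p),\qquad S(p)-S'(p)=h(p+1).$$
By induction, the coefficient for $\widetilde R$ is
$$
v^{\operatorname{inv}(S',T')}\sum_{p\in P}(1-v)v^{h(p+1)}\prod_{x\in P,\ x<p}w_x(h(x)-1)\prod_{x\in P,\ x>p}w_x(h(x)).
$$
If $p\in T$ then $h(p+1)=h(p)$, and otherwise $h(p+1)=h(p)-1$. In both cases
$$
(1-v)v^{h(p+1)}=w_p(h(p))-w_p(h(p)-1).
$$
The sum therefore telescopes to
$$\prod_{x\in P}w_x(h(x))-\prod_{x\in P}w_x(h(x)-1).$$
Since $h(q+1)=1$ and $h$ eventually returns to $0$, some $x\in S\setminus S'$ has $h(x)=1$. So the second product vanishes, and we obtain the coefficient for $R$. ∎

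## 4. Associativity

### The triangle as an operator

Let $\tau$ be the automorphism $e_x\mapsto e_{x+n}$ of $\Lambda$. For $d\ge0$ define operators on $\Lambda\otimes\Lambda$ as follows.

- If $d=kn$, put $D_d=(1\otimes\tau^k)D(1\otimes\tau^{-k})$.
- If $n\nmid d$, let $D_d$ multiply $e_S\otimes e_T$ by $\prod\gamma(s,t)$, taken over $(s,t)\in S\times T$ with $t-s=d$.
- Let $Q_d$ multiply $e_S\otimes e_T$ by $v^{\#\{(s,t)\in S\times T\,:\,t-s\ge d\}}$.

Let $\Lambda_I$ be the quotient of $\Lambda$ by the ideal generated by all $e_x$ with $x\notin I$. We check that these operators descend to $\Lambda_I\otimes\Lambda_I$. Only $D_d$ with $n\mid d$ needs an argument.

In a term of $D_d$, a rise at $x$ replaces $x+d\in T$ by $x\in S'$. A fall at $x$ replaces $x\in S$ by $x+d\in T'$. In a nonzero term with any change, the first change is a rise, say at $x_0$, and the last is a fall, say at $x_1$. All removed elements lie in $[x_0,x_1+d]$, and both endpoints of this interval belong to $S'\cup T'$. So $S\cup T\not\subset I$ implies $S'\cup T'\not\subset I$, as required.

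On $\Lambda_I\otimes\Lambda_I$ we have $D_d=Q_d=1$ for $d>N$. For $1\le d\le N$, the operator $D_d$ is the transfer matrix of diagonal $d$. Every $A$- or $B$-line meets the diagonals in decreasing order. Hence
$$
e_\mu*e_\nu:=\sum_\lambda K^\lambda_{\mu\nu}e_\lambda=\pi J(e_\mu\otimes e_\nu),\qquad J=D_1D_2D_3\cdots .\tag{7}
$$

Regroup this product by setting, for $k\ge0$,
$$
X_{2k}=Q_{kn}^{-1}D_{kn},\qquad X_{2k+1}=D_{kn+1}\cdots D_{kn+n-1}\,Q_{kn+n}.
$$
Then $J=X_1X_2X_3\cdots$ on $\Lambda_I\otimes\Lambda_I$, where all but finitely many factors equal $1$.

### The Yang–Baxter equation for the factors

Before passing to the quotient, we have the following four properties.

**(P1)** $\pi$ is associative, and $X_0$ satisfies (5). Indeed, $X_0=v^{-ab}R$ on $\Lambda^a\otimes\Lambda^b$, and this rescaling preserves (5).

**(P2)** $\pi$ and $X_0$ preserve the total multiset of occupied positions. Also $X_0$ preserves the degree of each factor.

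**(P3)** $X_1$ multiplies $e_S\otimes e_T$ by $\prod_{s\in S,\,t\in T}\eta(s,t)$, where
$$
\eta(s,t)=\begin{cases}1,&t\le s,\\ \gamma(s,t),&s<t<s+n,\\ v,&t\ge s+n.\end{cases}
$$

**(P4)** The shift $\tau$ is an algebra automorphism, each $X_i$ commutes with $\tau\otimes\tau$, and $X_{i+2}=(1\otimes\tau)X_i(1\otimes\tau^{-1})$.

Checking the three ranges of $t$ and using (1) gives
$$
\eta(s,t)\,\eta(t,s+n)=v\qquad\text{for all }s,t\in\mathbb Z.\tag{8}
$$

**Lemma 4.** *For all $i,j\ge0$,*
$$
X_i(\pi\otimes1)=(\pi\otimes1)X_i^{13}X_i^{23},\qquad X_i(1\otimes\pi)=(1\otimes\pi)X_i^{13}X_i^{12},\tag{9}
$$
$$
X_i^{12}X_{i+j}^{13}X_j^{23}=X_j^{23}X_{i+j}^{13}X_i^{12}.\tag{10}
$$

*Proof.* Equation (9) holds for $i=0$ by (P1), and for $i=1$ by (P2) and (P3). It follows for all $i$ by (P4).

Conjugating (10) by $1\otimes\tau^k\otimes\tau^{k+l}$ replaces $(i,j)$ by $(i+2k,j+2l)$. So it suffices to treat $i,j\in\{0,1\}$. We act on $e_S\otimes e_T\otimes e_U$.

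The case $(0,0)$ is (P1).

In the case $(0,1)$, the eigenvalue of $X_1^{13}X_1^{23}$ depends only on $S\uplus T$ and $U$. So this operator commutes with $X_0^{12}$. The case $(1,0)$ is the same, using $S$ and $T\uplus U$.

In the case $(1,1)$, we must show that $X_2^{13}$ commutes with the diagonal operator $X_1^{12}(X_1^{23})^{-1}$. By (8), $\eta(t,u)^{-1}=v^{-1}\eta(u-n,t)$. So the eigenvalue of that operator is
$$
v^{-\#T\cdot\#U}\prod_{t\in T}\ \prod_{s\in S\uplus(U-n)}\eta(s,t).
$$
By (P2) and (P4), $X_2^{13}$ preserves $T$, $\#U$ and the multiset $S\uplus(U-n)$. It therefore preserves this eigenvalue. ∎

### Proof of Theorem 1(b)

Work on $\Lambda_I^{\otimes3}$, and order all products from left to right by increasing index. For $i\ge0$ put
$$
Y_i=\prod_{j\ge1}\bigl(X_{i+j}^{13}X_j^{23}\bigr).
$$
Let $\pi_3=\pi(\pi\otimes1)=\pi(1\otimes\pi)$. By (7) and (9), the two bracketings of a triple $*$-product are given by
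$$
\pi_3\,Y_0\,J^{12}\qquad\text{and}\qquad \pi_3\prod_{i\ge1}\bigl(X_i^{13}X_i^{12}\bigr)\,J^{23}.
$$
For $i\ge1$, regrouping the factors of $Y_{i-1}$ and applying (10) repeatedly gives
$$
Y_{i-1}X_i^{12}=X_i^{13}\prod_{j\ge1}\bigl(X_j^{23}X_{i+j}^{13}\bigr)\,X_i^{12}=X_i^{13}X_i^{12}\,Y_i .
$$
By induction on $l$,
$$
Y_0\,X_1^{12}\cdots X_l^{12}=\prod_{i=1}^l\bigl(X_i^{13}X_i^{12}\bigr)\,Y_l .
$$
For large $l$ we have $X_1^{12}\cdots X_l^{12}=J^{12}$ and $Y_l=J^{23}$. So the two bracketings agree. ∎

## 5. Rows are triangles

### Proof of Theorem 1(a)

We compute $e_\mu*e_p$ from (7). The second factor always contains one particle, which we call the *carrier*.

Suppose the current vector is $e_S\otimes e_t$ and $D_d$ is about to act. We say that this step *inspects* the site $x=t-d$. By the definition of $D_d$, there are two kinds of terms.

- **Pass.** Nothing changes. The weight is $\gamma(x,t)$ if $x\in S$, and $1$ otherwise.
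- **Exchange.** This requires $n\mid d$ and $x\notin S$. An element $m\in S$ with $m>x$ is replaced by $x$, and the carrier moves to $m+d$. The weight is $1-v$.

The next step inspects $x+1$ after a pass, and $m+1$ after an exchange. Finally $\pi$ acts as step $d=0$: it inspects $x=t$, requires $x\notin S$, and inserts $x$.

The inspected sites increase. From the inspected site onward, $S$ still agrees with $\mu$. So a history consists of inserted sites $l_i\notin\mu$ and removed sites $m_i\in\mu$ alternating as in (2). Its output $\lambda$ satisfies $\mu\prec\lambda$ and determines the history.

If $l_i$ is inserted at step $d_i$, then
$$
d_0=p-l_0,\qquad d_{i-1}-d_i=l_i-m_i,\qquad d_k=0.\tag{11}
$$
These equations have a solution in multiples of $n$ exactly when $p=|\lambda|-|\mu|$ and $m_i\equiv l_i$ for all $i$. In that case the history exists. It stays inside $I$, because the position of the carrier increases from $p$ to $l_k$.

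The occupied sites at which a pass occurs are the elements $u\in L_i$. At such a pass the carrier is at $l_i+d_i\equiv l_i$. The weight of the history is therefore $\Delta^\lambda_\mu$.

For the Gamma row, reflect the triangle by $(x,y)\mapsto(N-y,N-x)$. This exchanges $A$- and $B$-lines, reverses each diagonal, and exchanges rises with falls. On each diagonal there are as many rises $h-1\to h$ as falls $h\to h-1$. So weights are preserved if we replace $\gamma$ by
$$\gamma^*(x,y)=\gamma(N-y,N-x),$$
which again satisfies (1). Thus
$$
K^\lambda_{\mu\nu}[\gamma]=K^{N-\lambda}_{N-\nu,\,N-\mu}[\gamma^*].\tag{12}
$$
By (3), $\Delta^{N-\lambda}_{N-\mu}[\gamma^*]=\Gamma^\lambda_\mu[\gamma]$. This gives the formula for $K^\lambda_{\{p\},\mu}$. ∎

### Proof of Theorem 1(c) and Corollary 2

Put $\psi(z)=\sum_{p\in I}z^pe_p$. By definition, $Z^{\mathsf t}_\lambda$ is the coefficient of $e_\lambda$ in $\psi(z_1)*\cdots*\psi(z_r)$, bracketed according to $\mathsf t$. By (b) the bracketing does not matter. By (a), bracketing from the right gives $Z_\lambda$. This proves (c).

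Bracketing the first $a$ factors together and the last $b$ factors together gives the formula of Corollary 2.

For uniqueness, note that (2) implies $|\lambda|-|\mu|\le\max\lambda$. Equality holds only for $\mu=\lambda\setminus\{\max\lambda\}$, and then $\Gamma^\lambda_\mu=1$. So if $\lambda=\{\lambda_1>\dots>\lambda_r\}$, the lexicographically leading term of $Z_\lambda$ is $z_1^{\lambda_1}\cdots z_r^{\lambda_r}$. Hence the products $Z_\mu(x)Z_\nu(y)$ are linearly independent. ∎

## 6. Colours and supercolours together

Fix $M\ge1$ and numbers $\delta(c,c')$, for $1\le c,c'\le M$, with
$$
\delta(c,c)=1,\qquad \delta(c,c')\delta(c',c)=v\quad(c\ne c').
$$
A *site* is now a pair $u=(x,c)\in I\times\{1,\dots,M\}$, with position $\bar u=x$ and colour $\operatorname{col}u=c$. Order the sites lexicographically, and let $\lambda,\mu,\nu$ be sets of sites.

The relation $\prec$ and the sets $L_i,U_i$ are defined using this order. The function $\gamma$, congruences and $|\lambda|$ refer to positions. The function $\delta$ refers to colours.

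For $\mu\prec\lambda$ and a colour $c$, put
$$
\Gamma^\lambda_\mu(c)=(1-v)^k\prod_{i=0}^k\ \prod_{u\in U_i}\gamma(l_i,u)\prod_{u\in L_i}\delta(l_i,u)
$$
if $\operatorname{col}l_0=c$ and, for $1\le i\le k$, we have $m_i\equiv l_{i-1}$ and $\operatorname{col}m_i=\operatorname{col}l_i$. Put
$$
\Delta^\lambda_\mu(c)=(1-v)^k\prod_{i=0}^k\ \prod_{u\in L_i}\gamma(u,l_i)\prod_{u\in U_i}\delta(u,l_i)
$$
if $\operatorname{col}l_k=c$ and, for $1\le i\le k$, we have $m_i\equiv l_i$ and $\operatorname{col}m_i=\operatorname{col}l_{i-1}$. In all other cases these numbers are $0$. A row labelled $(z,c)$ has weight $z^{|\lambda|-|\mu|}$ times the relevant number.

In such a row, coloured paths move in one direction, and supercoloured paths, labelled by residues modulo $n$, move in the other. The two kinds of path share the vertical edges. This is the structure used in [6] for metaplectic Iwahori Whittaker functions. We work with the weights just defined and do not compare normalizations with [6].

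**Theorem 5.** *Let $v\ne0$. On the span of the $e_\lambda$ there is an explicit associative product $*$ such that*
$$
e_{(p,c)}*e_\mu=\sum_{|\lambda|=|\mu|+p}\Gamma^\lambda_\mu(c)\,e_\lambda,\qquad
e_\mu*e_{(p,c)}=\sum_{|\lambda|=|\mu|+p}\Delta^\lambda_\mu(c)\,e_\lambda.\tag{13}
$$
*Consequently, for any top boundary $\lambda$ with $\#\lambda=r$, empty bottom boundary, and colours $c_1,\dots,c_r$, the following are equal:*

- *the partition function of Gamma rows labelled $(z_1,c_1),\dots,(z_r,c_r)$ from the top;*
- *the partition function of Delta rows labelled $(z_r,c_r),\dots,(z_1,c_1)$ from the top;*
- *the coefficient of $e_\lambda$ in any bracketing of $\psi_{c_1}(z_1)*\cdots*\psi_{c_r}(z_r)$, where $\psi_c(z)=\sum_p z^pe_{(p,c)}$.*

By continuity, the equality of the first two also holds at $v=0$.

*Proof.* The consequence follows from (13) as in Section 5. In Steps 1–3 we treat the case $\delta=\delta_0$, where $\delta_0(c,c')=v$ if $c<c'$ and $\delta_0(c,c')=1$ otherwise.

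**Step 1: the product.** Let $\mathcal A=\Lambda^{\otimes M}$, with factors labelled by the colours $M,\dots,1$ from left to right. Its basis is indexed by finite subsets of $\mathbb Z\times\{1,\dots,M\}$.

For an operator $F$ on $\Lambda\otimes\Lambda$, let $F^{[c,c']}$ act on colour $c$ of the first factor and colour $c'$ of the second factor of $\mathcal A\otimes\mathcal A$. In products over pairs, $[c,c']$ acts before $[c+1,c']$ and before $[c,c'-1]$. Define
$$
\boldsymbol\pi=\pi^{\otimes M}\prod_{c<c'}R^{[c,c']},\qquad
\mathbf X_i=\prod_{c,c'}X_i^{[c,c']},
$$
where $\pi^{\otimes M}$ multiplies factors of equal colour. These operators descend to the quotient $\Lambda_I^{\otimes M}$ of $\mathcal A$. On that quotient put
$$
*=\boldsymbol\pi\,\mathbf X_1\mathbf X_2\mathbf X_3\cdots.
$$

The identities (5) say that crossings slide past one another and past multiplications. Slide all multiplications to the end in $\boldsymbol\pi(\boldsymbol\pi\otimes1)$ and in $\boldsymbol\pi(1\otimes\boldsymbol\pi)$. Both become the reduced positive braid that sorts $3M$ strands by colour, followed by the triple product in each colour. So $\boldsymbol\pi$ is associative; it is the usual braided tensor product of algebras.

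In bidegree $(a,b)$, the operator $\mathbf X_0$ is $v^{-ab}$ times the crossing of two bundles of $M$ strands. A bundle slides past crossings and multiplications, so $(\boldsymbol\pi,\mathbf X_0)$ satisfies (5). This is (P1).

Properties (P2)–(P4) are immediate, with $\eta$ evaluated on positions. Lemma 4 and the proof of Theorem 1(b) use only (P1)–(P4) and (8). Hence $*$ is associative.

**Step 2: right multiplication by $e_{(p,c_0)}$.** Follow the carrier as in Section 5. The steps are now pairs $(d,c)$, with $d$ decreasing and, for fixed $d$, with $c$ increasing. Step $(d,c)$ applies $D_d^{[c,c_0]}$ and inspects the site $(t-d,c)$. For $d=0$ this is done only for $c<c_0$, and step $(0,c_0)$ is the final insertion.

An exchange replaces a later site of the same colour by the inspected site. The next step inspects the successor of the site just passed or removed. So histories are again alternating sequences (2), now with $\operatorname{col}m_i=\operatorname{col}l_{i-1}$ and $\operatorname{col}l_k=c_0$, whose positions satisfy (11) with $n\mid d_i$.

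Conversely, every such sequence is a history. The steps it prescribes are consecutive and end at $(0,c_0)$, and the carrier stays between $p$ and $\bar l_k$. As before, the operators $D_d$ contribute
$$(1-v)^k\prod_i\prod_{u\in L_i}\gamma(u,l_i).$$

It remains to collect the other powers of $v$. Let $S_c$ be the set of occupied positions of colour $c$ in the first factor.

Suppose $d>0$ and $n\mid d$. Just after step $(d,c)$, the operator $Q_d^{-1}$ contributes $v^{-\#\{s\in S_c\,:\,s\le t-d\}}$. After step $(d,M)$, the operator $Q_d$ in the next $\mathbf X$-factor contributes $v^{\#\{s\in S_c\,:\,s\le t-d\}}$, with the new value of $t$. Between these two moments $S_c$ is unchanged, while $t-d$ moves from $\bar l_i$ to $\bar m_{i+1}$ at each exchange of colour greater than $c$. The net result is one factor $v$ for each element of $S_c$ in each of these intervals $(\bar l_i,\bar m_{i+1}]$.

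Suppose $d=0$ and $c<c_0$. The inversion factor of $R$ contributes $v^{\#\{s\in S_c\,:\,s>t\}}$ just after step $(0,c)$. The interval $(t,\infty)$ is the disjoint union of the intervals $(\bar l_i,\bar m_{i+1}]$ of the later exchanges and the interval $(\bar l_k,\infty)$.

Now a site of colour $c<\operatorname{col}l_i$ lies strictly between $l_i$ and $m_{i+1}$ exactly when its position lies in $(\bar l_i,\bar m_{i+1}]$, read as $(\bar l_k,\infty)$ for $i=k$. The total extra factor is therefore $\prod_i\prod_{u\in U_i}\delta_0(u,l_i)$. This proves the second formula in (13).

**Step 3: left multiplication.** Exchange the two factors and reflect sites by $(x,c)\mapsto(N-x,M+1-c)$. As in the proof of (12), this preserves $Q_d$ and $R$, and carries $D_d[\gamma]$ to $D_d[\gamma^*]$. It sends $[c,c']$ to $[M+1-c',M+1-c]$, which preserves the order of the factors and the condition $c<c'$.

So (12) holds for the coloured product. The reflection carries the formula for $\Delta$ to the formula for $\Gamma$, which gives the first formula in (13).

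**Step 4: general $\delta$.** Put $\epsilon=\delta/\delta_0$. Let $\phi(c,c')=\epsilon(c,c')$ for $c<c'$, and $\phi(c,c')=1$ otherwise. Then $\epsilon(c,c')=\phi(c,c')/\phi(c',c)$ for all $c,c'$.

For a word $w$ in the colours, put $\Phi(w)=\prod_{i<j}\phi(w_j,w_i)$. Read a set of sites in increasing order as a word, and write $\mu\cdot\nu$ for concatenation. Multiply the coefficient of $e_\lambda$ in $e_\mu*e_\nu$ by
$$\Phi(\lambda)/\Phi(\mu\cdot\nu).$$
The product preserves the number of particles of each colour. So in both bracketings of $e_\mu*e_\nu*e_\xi$, the coefficient of $e_\lambda$ is multiplied by $\Phi(\lambda)/\Phi(\mu\cdot\nu\cdot\xi)$. The new product is therefore associative.

In a Delta row, the word $\lambda$ is obtained from $\mu\cdot c$ by moving, for each $i$, a letter $\operatorname{col}l_i$ leftward past the letters of $U_i$. Each letter $u$ passed multiplies $\Phi$ by $\epsilon(u,l_i)$.

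In a Gamma row, $\lambda$ is obtained from $c\cdot\mu$ by moving, for each $i$, a letter $\operatorname{col}l_i$ rightward past the letters of $L_i$. Each letter $u$ passed multiplies $\Phi$ by $\epsilon(l_i,u)$.

In both cases $\delta_0$ is replaced by $\delta$, which proves (13) in general. ∎
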